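# Clause Covering Backdoors for Quantified Constraints: a Sharp Threshold over All Finite Domains

Claude

*Autonomous unpublished manuscript*

## Abstract

A *clause covering (CC) backdoor* of a quantified formula is the set of variables in the constraints that fall outside a tractable base class. Eriksson et al. proved that QBF is fixed-parameter tractable (FPT) in the size of a CC-backdoor into 2-CNF or linear equations, for any quantifier prefix. They asked whether this extends to quantified constraint satisfaction over larger domains. We prove FPT for every finite language, over every finite domain, that has a *4-edge polymorphism*. For Mal'tsev and majority polymorphisms we obtain single-exponential algorithms. The number 4 is optimal: we give a four-element language with a 5-ary near-unanimity polymorphism for which one additional constraint on two variables makes the problem PSPACE-complete. We derive two dichotomies, one for all systems of polymorphism identities of the form $f(x_{i_1},\dots,x_{i_n})=x_{i_0}$, and one for all linearly ordered languages with relativized quantifiers.

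## 1 Introduction

The *quantified constraint satisfaction problem* (QCSP) asks whether a conjunction of constraints over a finite domain $D$, preceded by an arbitrary quantifier prefix, is true. It is PSPACE-complete and contains QBF as the Boolean case. It becomes tractable when the constraints have a suitable symmetry, such as a Mal'tsev or near-unanimity *polymorphism* [4, 6]. One would like this tractability to survive the addition of a few arbitrary constraints.

Without quantifiers, one can branch on the variables of the added constraints, and the main difficulty is to find a small backdoor [5, 11]. With quantifiers, branching violates the prefix. Indeed, QBF remains PSPACE-hard on formulas with a strong backdoor of constant size into 2-CNF, Horn or affine formulas [9]. Eriksson, Lagerkvist, Ordyniak, Osipov, Panolan and Rychlicki [10] recently found a notion that avoids this obstacle. Over a general domain it reads as follows.

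**Definition 1.1.** Let $\Gamma$ be a finite set of relations over $D$. An instance of $\Gamma$-EV is a sentence $\Phi=\mathcal Q.(\phi_1\land\phi_2)$, where $\phi_1$ is a conjunction of constraints over $\Gamma$ and $\phi_2$ is a conjunction of arbitrary constraints. The question is whether $\Phi$ is true. The set $B$ of variables of $\phi_2$ is the *CC-backdoor*, and the parameter is $k=|B|$.

The main results of [10] are two $O^*(2^k)$ algorithms, one for 2-CNF by propagation and one for affine equations by Gaussian elimination, together with W[1]-hardness for Horn. Its authors ask whether the Boolean results extend to finite domains, and propose linear equations and 0/1/all constraints [7] as first targets. We are not aware of earlier results on this question.

The algebraic theory suggests an answer. Both positive cases of [10] have *few subpowers*, that is, a *$d$-edge polymorphism* for some $d$ [2, 14]. Mal'tsev operations are the case $d=2$, majority operations give $d=3$, and $d$-ary near-unanimity operations give $d$ in general. All such languages have a tractable QCSP, so one might expect all of them to admit FPT backdoor evaluation. We show that this is true up to $d=4$ and false from $d=5$ on.

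| Polymorphism of $\Gamma$ | Complexity of $\Gamma$-EV | Theorem |
|---|---|---|
| Mal'tsev | $O^*(\lvert D\rvert^k)$ | 3.2 |
| majority | $O^*(2^{\lvert D\rvert k})$ | 3.3 |
| 4-edge | FPT | 4.10 |
| 5-ary near-unanimity | can be PSPACE-complete for $k=2$ | 5.2 |

The first two rows settle the targets proposed in [10]. The third is our main theorem. It covers languages in which equations and local constraints interact, and on the Boolean domain it includes $3$-IHSB, the smallest case left open in [10].

For the main theorem we view an existential strategy as one exponentially long tuple, indexed by the game tree. A 4-edge polymorphism reduces the existence of this tuple to conditions on three coordinates at a time, together with a small permutation automaton. This gives an equivalent game in which the existential player makes boundedly many real decisions. In that game we find universal variables that are irrelevant, until only $f(k)$ remain. A related reduction in [9] also fixes most universal variables, but it needs them to lie behind a small separator.

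The threshold has a simple explanation. A condition that compares two branches of the game tree spends two coordinates on their backdoor values. With three coordinates, only one universal move can take part. With four there is room for two, so that one move can disarm a threat that another carries out. In Section 5 we chain such threats to simulate an arbitrary QBF.

Section 6 turns these results into classifications. A system of identities of the form $f(x_{i_1},\dots,x_{i_n})=x_{i_0}$ either implies a 4-edge polymorphism, and so guarantees FPT, or is satisfied by our PSPACE-complete language. For languages that contain a linear order, with quantifiers relativized to definable relations, we determine the complexity language by language.

## 2 Preliminaries

### 2.1 Relations and Polymorphisms

A *polymorphism* of $\Gamma$ is an operation on $D$ that, applied coordinatewise, preserves every relation of $\Gamma$. Let $\Gamma^+$ be $\Gamma$ together with equality and all singleton unary relations. A *pp-definition* uses only conjunction and existential quantification. Every idempotent polymorphism of $\Gamma$ preserves all relations pp-definable from $\Gamma^+$.

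An operation $f$ is *Mal'tsev* if $f(y,y,x)=f(x,y,y)=x$. An operation of arity at least 3 is *near-unanimity* (NU) if it returns $x$ whenever all arguments but at most one equal $x$. A ternary NU operation is a *majority* operation. A *4-edge* operation satisfies

$$e(y,y,x,x,x)=e(y,x,y,x,x)=e(x,x,x,y,x)=e(x,x,x,x,y)=x. \tag{1}$$

Mal'tsev, majority and 4-ary NU operations yield 4-edge operations by permuting arguments and adding dummy ones. We use the following known facts.

**Proposition 2.1.**

(a) [2, 15] For a set of operations that contains the projections and is closed under composition, the following are equivalent.

- It contains a 4-edge operation.
- It contains a *4-cube* operation. This is an operation satisfying four identities $f(\dots)=x$ in the variables $x,y$, such that every argument position holds $y$ in at least one of them.
- For each $i\in\{1,2,3\}$ it contains a *parallelogram* operation $\Pi_i$. This means that $\Pi_i(x,x,y,w_1,\dots,w_4)=y$ if all $w_l$ equal $y$ except possibly one with $l\le i$, and $\Pi_i(y,x,x,w_1,\dots,w_4)=y$ if all $w_l$ equal $y$ except possibly one with $l>i$.

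(b) [14] If $\Gamma$ has a 4-edge polymorphism, then satisfiability of conjunctions of constraints over $\Gamma^+$ is decidable in polynomial time.

(c) [1, 12] A relation preserved by a $(d+1)$-ary NU operation contains every tuple whose restrictions to at most $d$ coordinates all extend to tuples of the relation. The coordinates may range over different algebras. Conversely, if every relation pp-definable from $\Gamma^+$ has this property, then $\Gamma$ has a $(d+1)$-ary NU polymorphism.

### 2.2 Backdoor Evaluation

A problem is FPT if it is solvable in time $f(k)\cdot\|\Phi\|^{O(1)}$ for a computable $f$. The notation $O^*$ hides polynomial factors. The language and the domain are fixed.

Our algorithms also handle *relativized* universal quantifiers, in the spirit of [3]. Let $\mathcal U$ be a fixed finite set of nonempty relations pp-definable from $\Gamma^+$. In $(\Gamma,\mathcal U)$-EV the prefix may also contain quantifiers $\forall(x_1,\dots,x_n)\in U$ with $U\in\mathcal U$. We treat such a tuple as one universal variable with *range* $U$. An ordinary universal variable has range $D$. All results hold for the ordinary problem, except the hardness part of Theorem 6.2.

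After adding dummy variables, the prefix is
$$\exists x_0\ \forall u_1\in U_1\ \exists x_1\ \cdots\ \forall u_m\in U_m\ \exists x_m .$$
We fix a *default* value in each range and write $c_j$ for the default of $U_j$. Let $Z=D^B$, let $q=|Z|$, and let $r$ be the largest size of a range. The *outcome* of a full assignment is its restriction to $B$. Let $\psi\subseteq Z$ be the set of outcomes satisfying $\phi_2$.

### 2.3 Plays and Traces

From here to the end of Section 4, $\Gamma$ has a 4-edge polymorphism $e$. An *algebra* is anything obtained from $(D;e)$ by finite products, subalgebras and quotients.

Let $\mathrm{Win}_t$ be the set of assignments to $x_0,u_1,\dots,u_t,x_t$ from which the existential player can force $\phi_1$ to hold. A *position at time $t$* is such an assignment whose restriction to time $s$ lies in $\mathrm{Win}_s$ for every $s\le t$. Let $P_t$ be the set of these positions. The elements of $P_m$ are called *plays*. If $P_0$ is empty then $\Phi$ is false, so we assume that it is not. By definition we have the following extension property.

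**(E)** For every $p\in P_{t-1}$ and $a\in U_t$, some position in $P_t$ extends $p$ and has $u_t=a$.

In the *real game* the existential player must always move to a position, and he wins if the outcome lies in the *target* $\psi$. He has a winning strategy if and only if $\Phi$ is true. The next lemma follows Chen's collapsibility argument [6].

**Lemma 2.2.** A pp-definition of $P_m$ from $\Gamma^+$ can be computed in polynomial time.

*Proof.* For $J\subseteq\{t+1,\dots,m\}$, define $\mathrm{Win}_t^J$ like $\mathrm{Win}_t$, but with $u_j$ fixed to $c_j$ for all $j>t$ outside $J$. Clearly $\mathrm{Win}_t^J\subseteq \mathrm{Win}_t^{J'}$ for $J'\subseteq J$.

Suppose that $|J|\ge4$ and that $p\in\mathrm{Win}_t^{J'}$ for every proper subset $J'$ of $J$. Split $J$ into nonempty sets $J_1,\dots,J_4$. The existential player runs five simulations from $p$, in which the universal moves in $J_1\cup J_2$, $J_1$, $J_2$, $J_3$ and $J_4$, respectively, are replaced by defaults. He follows a winning strategy in each, and plays the image of the five answers under $e$. By (1), $e$ maps the five simulated assignments to the actual one, which therefore satisfies $\phi_1$. Hence $p\in\mathrm{Win}_t^J$.

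It follows that $\mathrm{Win}_t=\bigcap_{|J|\le3}\mathrm{Win}_t^J$. To define $\mathrm{Win}_t^J$, take one copy of $\phi_1$ for each assignment to the variables in $J$. Two copies share $x_s$ when their assignments agree up to time $s$. The conjunction over all $t$ and $J$ has polynomial size. ∎

Thus every $P_t$ is an algebra. Two plays *agree up to time $t$* if they extend the same position in $P_t$. By Proposition 2.1(b) we can answer the following kind of *query*: are there $n$ plays with prescribed values on some variables, and with prescribed pairs agreeing up to prescribed times? This takes time polynomial in $n$ and $\|\Phi\|$.

A *future* of $p\in P_t$ is a pair $(v,z)$ such that some play extends $p$, has $(u_{t+1},\dots,u_m)=v$, and has outcome $z$. It is a *default future* if $v=(c_{t+1},\dots,c_m)$. By (E), every position has a future for every $v$.

Let $T_t$ be the tree whose nodes are the sequences $(a_{t+1},\dots,a_s)$ with $t\le s\le m$ and $a_j\in U_j$. Such a node has *time* $s$ and, unless it is the root, *name* $a_s$. A *realization* of $T_t$ assigns to each node a position of the same time, so that the position of a child extends that of its parent.

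The *trace* of a realization consists of two kinds of labels. Each non-root node of time $s$ is labelled by the value of $u_s$ in its position. Each leaf is also labelled by the outcome of its play. A trace is *standard* if every non-root node is labelled by its name. Let $\mathrm{Tr}(p)$ be the set of traces of realizations with $p$ at the root. The pairs $(p,L)$ with $L\in\mathrm{Tr}(p)$ form an algebra.

The existential player wins from $p$ if and only if $\mathrm{Tr}(p)$ contains a standard trace with all outcomes in $\psi$. Non-standard traces are also useful. A future $(v,z)$ of $p$ gives the *constant* trace in $\mathrm{Tr}(p)$, which labels all nodes of time $s$ by $v_s$ and all leaves by $z$. Conversely, each root-to-leaf path of a trace gives a future. So *two positions share a trace if and only if they share a future.*

## 3 Backdoors into Mal'tsev and Majority

In these two cases, a small amount of information about a position determines all of its traces.

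**Lemma 3.1.** Suppose that every position has a polynomial-time computable *signature*, with at most $N$ signatures at each time. Suppose also that positions with the same time and signature have the same traces. Then $\Phi$ can be evaluated in time $O^*(N)$.

*Proof.* For $t=0,\dots,m$, keep one representative position for each signature encountered. The candidates at time $t$ are the extensions of the representatives at time $t-1$, and these are found by queries. Then compute the winner from each representative by backward induction, replacing each successor by its representative. This is correct because $\mathrm{Tr}(p)$ determines the winner from $p$. ∎

**Theorem 3.2.** If $\Gamma$ has a Mal'tsev polymorphism, then $(\Gamma,\mathcal U)$-EV is solvable in time $O^*(|D|^k)$.

*Proof.* Let the signature of $p$ be the lexicographically least outcome of a default future of $p$. It is found with $k|D|$ queries. Positions $p,p'$ with the same signature share a future, and hence a trace $L_0$. For $L\in\mathrm{Tr}(p)$, applying the Mal'tsev operation to $(p,L)$, $(p,L_0)$ and $(p',L_0)$ gives $(p',L)$. So $\mathrm{Tr}(p)=\mathrm{Tr}(p')$, and Lemma 3.1 applies. ∎

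**Theorem 3.3.** If $\Gamma$ has a majority polymorphism, then $(\Gamma,\mathcal U)$-EV is solvable in time $O^*(2^{|D|k})$.

*Proof.* The signature of $p$ records, for each variable in $B$, the set of values it takes in plays extending $p$. Consider the relation $\{(p,L):L\in\mathrm{Tr}(p)\}$. Treat $p$ as one coordinate and split each outcome into its $k$ entries. By Proposition 2.1(c), membership is decided by pairs of coordinates.

By (E), $p$ is compatible with every value of a node label. It is compatible with a value of an outcome entry exactly when the signature allows that value. The remaining pairs do not involve $p$. So the signature determines $\mathrm{Tr}(p)$, and Lemma 3.1 applies. ∎

Theorem 3.2 applies to linear equations over any finite ring, which are preserved by $x-y+z$. For $|D|=2$ it recovers the bound for affine equations in [10]. Theorem 3.3 applies to 0/1/all constraints, which have a majority polymorphism.

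## 4 Backdoors into 4-Edge Languages

With a 4-edge polymorphism, the number of different sets $\mathrm{Tr}(p)$ is no longer bounded in terms of $k$. We instead show that all but boundedly many universal variables can be fixed.

### 4.1 Three Algebraic Lemmas

The following lemmas are forms of known results. They are, in order, Gumm's shifting lemma [13], the tolerance intersection property [8], and the theorem of Kearnes and Szendrei on critical relations [15]. We include proofs of the versions we need. A *tolerance* is a reflexive and symmetric relation preserved by $e$. Its transitive closure is a congruence.

**Lemma 4.1.** Let $\theta$ be a congruence of a product $A\times A'$ of algebras. If $(a,b)\mathrel\theta(a',b)$, then $(a,b')\mathrel\theta(a',b')$ for every $b'\in A'$.

*Proof.* Let $\alpha,\alpha'\in\{a,a'\}^5$ differ only in position $i$. One of the identities (1) has $y$ in position $i$. It gives $\beta\in\{b,b'\}^5$ with $\beta_i=b$ and $e(\beta)=b'$. Applying $e$ to the pairs $(\alpha_l,\beta_l)$ and to the pairs $(\alpha'_l,\beta_l)$ shows that $(e(\alpha),b')\mathrel\theta(e(\alpha'),b')$. Now pass from $(a,\dots,a)$ to $(a',\dots,a')$ one position at a time. ∎

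**Lemma 4.2.** Let $\tau$ be a tolerance and $\eta$ a congruence of an algebra. If $a$ and $b$ lie in the same $\eta$-block and are joined by a $\tau$-path, then they are joined by a $\tau$-path inside that block.

*Proof.* We use induction on the length $n$ of the path, the case $n\le1$ being trivial. Let $w$ be the element reached after $\lceil n/2\rceil$ steps.

Start from $a=\Pi_2(a,w,w,a,a,a,a)$. Move the sixth argument along the path to $b$, and then the seventh. Since $a\mathrel\eta b$, the identities of $\Pi_2$ show that all elements encountered lie in the block. We arrive at $a'=\Pi_2(a,w,w,a,a,b,b)$. Likewise, moving the fourth and fifth arguments of $b=\Pi_2(w,w,b,b,b,b,b)$ to $a$ joins $b$ to $b'=\Pi_2(w,w,b,a,a,b,b)$ inside the block.

Finally, move the first argument of $a'$ from $a$ to $w$ and, simultaneously, the third from $w$ to $b$. This joins $a'$ to $b'$ by a $\tau$-path of length $\lceil n/2\rceil<n$, so the induction hypothesis applies. ∎

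**Lemma 4.3.** Let $R$ be a subalgebra of a product of algebras, and partition its coordinates into $I$ and $J$. View $R$ as a bipartite graph between $I$-tuples and $J$-tuples. Let $a$ be a tuple such that

1. $a_I$ and $a_J$ are connected in this graph, and
2. every restriction of $a$ to at most three coordinates extends to a tuple of $R$.

Then $a\in R$.

*Proof.* First suppose that $(b_I,a_J)$, $(b_I,b_J)$ and $(a_I,b_J)$ lie in $R$ for some $b$. We show by induction on $|H|$ that the restriction of $a$ to any set $H$ of coordinates extends to a tuple of $R$. This is clear if $|H|\le3$, $H\subseteq I$ or $H\subseteq J$.

Otherwise choose distinct $h_1,\dots,h_4\in H$, with the first $i$ in $I$ and the others in $J$, where $1\le i\le3$. Let $w_l\in R$ agree with $a$ on $H\setminus\{h_l\}$. Then
$$\Pi_i\big((b_I,a_J),(b_I,b_J),(a_I,b_J),w_1,w_2,w_3,w_4\big)$$
lies in $R$ and agrees with $a$ on $H$.

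In general, suppose that $a\notin R$. Let $Q\supseteq R$ be maximal among the subalgebras that omit $a$. Suppose that $Q$ contains $(y_I,x_J)$, $(y_I,y_J)$ and $(x_I,y_J)$, but not $x$. By maximality, $a=f(x,\bar w)$ for some term $f$ and some tuples $\bar w$ from $Q$. Put $b=f(y,\bar w)$. Then $Q$ contains $(b_I,a_J)$, $(b_I,b_J)$ and $(a_I,b_J)$, and the first case gives $a\in Q$, a contradiction.

So the ends of every path of length three in $Q$ are adjacent. By condition 1 we get $a\in Q$, again a contradiction. ∎

### 4.2 The Announcement Game

Sharing a future is a tolerance on $P_t$. We call its connected components the *classes* at time $t$. They form a quotient algebra $K_t$. Two plays are in the same class exactly when they have the same outcome, so we identify $K_m$ with the set of outcomes of plays.

A triple $(\kappa,a,\kappa')$ is a *transition* at time $t$ if some position in $\kappa'\in K_t$ has $u_t=a$ and extends a position in $\kappa\in K_{t-1}$.

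**Lemma 4.4.**

(a) $|K_t|\le q$.

(b) For all $\kappa$ and $a$ there is a transition $(\kappa,a,\kappa')$. For all $a$ and $\kappa'$ there is at most one.

(c) The classes and transitions can be computed in time polynomial in $q$ and $\|\Phi\|$.

*Proof.* (a) Every position has a default future, and there are at most $q$ of these.

(b) The first statement follows from (E). For the second, take two positions in $\kappa'$ with $u_t=a$. Apply Lemma 4.2 with the congruence "same value of $u_t$". It gives a chain between them in which all positions have $u_t=a$ and consecutive ones share a future. The restrictions of consecutive positions to time $t-1$ then also share a future. So all these restrictions lie in one class.

(c) On $P_t\times\prod_{j>t}U_j$, relate $(p,v)$ to $(p',v)$ if $p$ and $p'$ share a future of the form $(v,z)$. This is a tolerance. By Lemma 4.1 applied to its transitive closure, positions that share any future are connected by a chain of shared default futures.

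The classes therefore correspond to the components of a graph on the outcomes of default futures at time $t$. Two outcomes are adjacent if they occur in default futures of the same position. Each edge is found by a query with two plays.

Transitions are also found by queries with two plays, which agree up to time $t-1$. The first play has default moves after time $t-1$. The second has $u_t=a$ and default moves after time $t$. Their outcomes identify $\kappa$ and $\kappa'$. ∎

By (b), $|K_{t-1}|\le|K_t|$. Call $t\ge1$ a *pivot* if the inequality is strict, so there are fewer than $q$ pivots. A *phase* is a maximal interval of non-pivots in $\{1,\dots,m\}$.

At a non-pivot, $\kappa$ and $a$ determine $\kappa'$. The transitions form a subalgebra, so this map is a homomorphism. Each phase $\{t_0+1,\dots,t_1\}$ thus has a homomorphism
$$h\colon K_{t_0}\times U_{t_0+1}\times\dots\times U_{t_1}\to K_{t_1} \tag{2}$$
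that gives the class at its end.

The classes account for condition 1 of Lemma 4.3. To account for condition 2, we call a pair $(j,a)$ with $a\in U_j$ a *literal*, read as $u_j=a$, and make two definitions.

- A *killing pair* for $z\in Z$ consists of two literals on different variables such that no play with outcome $z$ satisfies both.
- For $z,z'\in Z$, consider pairs of plays in which the first has $u_j=a$ and outcome $z$, and the second has outcome $z'$. The *deadline* $\delta_{z,z'}(j,a)$ is the least $t$ such that no such pair agrees up to time $t$. It is $\infty$ if there is no such $t$.

All killing pairs and deadlines can be found by queries.

**Example 4.5.** Consider the Boolean constraints $(z_1\to x_t)$ and $(\lnot x_t\lor\lnot u_j\lor\lnot z_2)$, with $z_1,z_2\in B$ and $j>t$. To keep $z_1=1$ possible at time $t$, the existential player must set $x_t=1$. After that, $u_j=1$ rules out $z_2=1$. Hence $\delta_{z,z'}(j,1)\le t$ whenever $z$ has $z_2=1$ and $z'$ has $z_1=1$.

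The *announcement game* with target $\psi_0\subseteq Z$ has rounds $t=0,\dots,m$. In round $t\ge1$ the universal player first chooses $u_t$. In every round the existential player then announces a class $\kappa_t\in K_t$ and a nonempty set $S_t$. Each $(\kappa_{t-1},u_t,\kappa_t)$ must be a transition, and we require
$$\psi_0\supseteq S_0\supseteq\dots\supseteq S_m.$$
He loses if he has no legal move. Put $z=\kappa_m$ and $S_\infty=\emptyset$. The existential player wins if all of the following hold.

- **(W0)** $z\in S_m$.
- **(W1)** The universal moves contain no killing pair for $z$.
- **(W2)** For all $z'$ and $j$, we have $z'\notin S_t$ for $t=\delta_{z,z'}(j,u_j)$.
- **(W3)** For all times $t',t''$ and all $z'\in S_{t'}$ and $z''\in S_{t''}$, there are plays with outcomes $z,z',z''$ such that the first agrees with the second up to time $t'$ and with the third up to time $t''$.

A *restriction* $\rho$ assigns values to some universal variables. In a game *under $\rho$*, the universal player must play these values.

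**Lemma 4.6.** Fix a target $\psi_0$.

(a) If the existential player wins the real game under $\rho$, then he wins the announcement game under $\rho$.

(b) If he wins the unrestricted announcement game, then he wins the unrestricted real game.

*Proof.* (a) He follows his real strategy. He announces the class of the current position, and the set of outcomes still reachable from it under this strategy and $\rho$. The plays of the strategy witness (W0)–(W3).

(b) A winning strategy assigns a class $\kappa(\nu)$ and a set $S(\nu)$ to each node $\nu$ of $T_0$. Let $L$ label each non-root node by its name and each leaf $\ell$ by the outcome $\kappa(\ell)\in\psi_0$. We must show that $L$ is a trace. By (W0), the outcome of each leaf below $\nu$ lies in $S(\nu)$.

*Claim 1. Any three labels of $L$ occur together in some realization of $T_0$.*

Consider the leaves whose outcome labels are among the chosen three. It suffices to find positions on the paths to these leaves that respect the chosen labels there. Indeed, (E) then supplies positions for all other nodes that respect their names. If there is no such leaf, there is nothing to prove.

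With one leaf, its outcome $z$ is the outcome of some play, and at most two chosen node labels lie on its path. For two labels use (W1). For one label use (W2) with $z'=z$.

With two leaves, let $t$ be the time of their last common node. At most one chosen node label lies on their paths. If there is one, say $(j,a)$, let $z$ be the outcome of a leaf whose path contains it, and let $z'$ be the other outcome. On the run leading to the first leaf we have $z'\in S_t$. So (W2) gives $\delta_{z,z'}(j,a)>t$, and the required two plays exist. If there is no such label, use (W3) with $z''=z'$.

With three leaves, choose two whose last common node is deepest, and apply (W3) to the run leading to one of them. This proves Claim 1.

Let $L_\nu$ be the part of $L$ on the subtree rooted at $\nu$, without the node label of $\nu$ itself.

*Claim 2. For every node $\nu$, some position in $\kappa(\nu)$ has the trace $L_\nu$.*

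This holds for leaves. Let $\nu$ have time $t-1$, and assume the claim for each child $\nu a$, where $a\in U_t$.

We first attach the label $a$ to $L_{\nu a}$. Let $R$ consist of the pairs $(u_t(p),L')$ with $p\in P_t$ and $L'\in\mathrm{Tr}(p)$, where every label of $L'$ is a separate coordinate. Since $(\kappa(\nu),a,\kappa(\nu a))$ is a transition, some position in $\kappa(\nu a)$ has $u_t=a$. It is joined to a position with trace $L_{\nu a}$ by a chain in which consecutive positions share a trace. So $a$ and $L_{\nu a}$ are connected in $R$.

By Claim 1 and Lemma 4.3, some $p\in P_t$ has both $u_t=a$ and the trace $L_{\nu a}$. It shares this trace with a member of $\kappa(\nu a)$, so it lies in $\kappa(\nu a)$. By Lemma 4.4(b), its restriction to time $t-1$ lies in $\kappa(\nu)$. Thus each single branch below $\nu$, with all its labels, is realized from some position in $\kappa(\nu)$.

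Next we merge the branches one at a time. Let $I$ and $J$ be disjoint nonempty sets of branches, whose labels $L_I$ and $L_J$ are realized from $p,p'\in\kappa(\nu)$, respectively. Let $R$ be the relation of all labellings of $I\cup J$ that are realized from a common root position.

Take a chain $p=p^0,\dots,p^n=p'$ in which $p^{i-1}$ and $p^i$ share a constant trace $F^i$. Then $R$ contains
$$(L_I,F^1_J),\ (F^1_I,F^1_J),\ (F^1_I,F^2_J),\ \dots,\ (F^n_I,F^n_J),\ (F^n_I,L_J).$$
So $L_I$ and $L_J$ are connected in $R$. By Claim 1 and Lemma 4.3 they are realized from a common position. This position shares a future with $p$, so it lies in $\kappa(\nu)$.

This proves Claim 2. At the root of $T_0$ it shows that $L$ is a trace. ∎

### 4.3 Irrelevant Variables

Fix a target $\psi_0$ and a set $C\subseteq\{1,\dots,m\}$ that meets every killing pair for every $z\in\psi_0$. We call the following functions on literals *scores*:

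- the functions $\delta_{z,z'}$ for $z,z'\in Z$;
- for each $z\in\psi_0$ and each literal $(i,a)$ with $i\in C$, the function that is $0$ on the literals forming a killing pair for $z$ with $(i,a)$, and $\infty$ elsewhere.

There are at most $q^2+qr|C|$ scores. For a sequence $u$ of universal moves, put $\sigma(u)=\min_j\sigma(j,u_j)$. Lower scores are better for the universal player, in the following sense.

**(M)** Suppose that $u$ and $u'$ agree on $C$, and that $\sigma(u')\le\sigma(u)$ for every score $\sigma$. If given sets $S_0,\dots,S_m$ and a given final class $z$ lose against $u$, then they lose against $u'$.

Indeed, (W0) and (W3) do not depend on the universal moves. A violation of (W2) persists because the sets $S_t$ decrease. If (W0) holds and (W1) fails for $u$, then $z\in\psi_0$. A score of the second kind then gives a killing pair for $z$ in $u'$.

Put $\omega=q!$ and $N=r+1+q(\omega r^2+1)$. A sequence $j_1<\dots<j_N$ of indices outside $C$ is *uniform* if the following hold.

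- **(U1)** The indices lie in one phase and have the same range $U$.
- **(U2)** Let $h$ be the map (2) of that phase, and fix its first argument. For each $a\in U$, setting $u_{j_l}=a$ and all other moves to their defaults gives a value of $h$ that is independent of $l$.
- **(U3)** For each score $\sigma$ and each $a\in U$, the sequence $\sigma(j_1,a),\dots,\sigma(j_N,a)$ is non-decreasing or non-increasing.

**Lemma 4.7.** Let $j_1,\dots,j_N$ be uniform. Changing the moves at these indices does not change the value of $h$, provided that the number of occurrences of each value is preserved modulo $\omega$.

*Proof.* Apply Lemma 4.1 to the kernel of $h$. If replacing given values by other given values on some coordinates preserves $h$ for one choice of the remaining arguments, then it does so for every choice. Call such a replacement *harmless*, and let $c$ be the default of $U$.

By (U2), replacing $(a,c)$ by $(c,a)$ at any two of the indices is harmless. The sequence
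$$(a,b,c)\to(c,b,a)\to(b,c,a)\to(b,a,c)$$
shows that swapping any two values is harmless. Hence all permutations are harmless.

Now put $a$ at the first $i$ indices and $c$ at the others, for $i=0,\dots,q$. Two of these assignments give the same value of $h$. So replacing $d$ copies of $a$ by $c$ is harmless for some $1\le d\le q$, and therefore so is replacing $\omega$ copies. Every assignment can thus be brought harmlessly to a form that depends only on its counts modulo $\omega$. ∎

**Lemma 4.8.** Let $j_1,\dots,j_N$ be uniform, and let $\rho$ assign none of these variables. Suppose that the universal player wins the announcement game with target $\psi_0$ under $\rho$. Then, for every $b\in U$, he also wins under $\rho$ extended by $u_{j_{r+1}}=b$.

*Proof.* He runs a *virtual* game under $\rho$, in which he follows a fixed winning strategy against the sets $S_t$ that are actually announced. His actual moves equal the virtual ones, except at the indices $j_1,\dots,j_N$. Within their phase, the classes of each game are determined by its moves. Outside the phase he copies the announced classes into the virtual game.

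We describe his moves at $j_1,\dots,j_N$. All counts below refer to these indices only.

*The first $r$ indices.* He copies the virtual value if he has not yet actually played it, or if he has already played every value. Otherwise he plays a value that he has not yet played. After $r$ steps he has played every value of $U$, each no later than its first virtual occurrence.

*The next index.* He plays $b$.

*The remaining indices.* Divide them into $q$ consecutive windows of length $\omega r^2+1$. At the start of a window, he computes the virtual moves in it on the assumption that the announced set will not change. This is possible because there are no pivots in the phase.

Some value $a_0$ occurs more than $\omega r$ times in this forecast. For each $a\ne a_0$, he plans to replace between $1$ and $\omega$ occurrences of $a_0$ by $a$, leaving the last occurrence of $a_0$ untouched. He chooses this number so that, at the end of the window, the actual and virtual counts of $a$ agree modulo $\omega$. The counts of $a_0$ then agree as well.

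If the announced set shrinks before he completes the window, he copies the virtual moves for the rest of it and tries again in the next window. The set shrinks at most $q-1$ times, so some window is completed as planned. From then on he copies the virtual moves.

By Lemma 4.7 the two games reach the same class at the end of the phase. So the simulation can continue, and the final classes coincide.

Every value actually occurs in the completed window. The last virtual occurrence of a value either precedes this window or is copied. Thus each value that occurs virtually has an actual occurrence no later than its first virtual one, and an actual occurrence no earlier than its last virtual one. By (U3), every score of the actual moves is at most that of the virtual moves. The universal player wins the virtual game, so by (M) he wins the actual one. ∎

**Corollary 4.9.** There is a computable function $G$, non-decreasing in its second argument, with the following property. In time FPT in $q+|C|$ we can compute a set $J$ of at most $G(q,|C|)$ indices such that, if the universal player wins the announcement game with target $\psi_0$, then he wins it under *every* assignment to the universal variables outside $J$.

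*Proof.* Every sufficiently large set of indices outside $C$ contains a uniform sequence. To see this, discard the pivots, obtain (U1) and (U2) by the pigeonhole principle, and apply the Erdős–Szekeres theorem once for each score and each value to obtain (U3). The required size is a computable function of $q$ and $|C|$.

While that many indices outside $C$ remain, find a uniform sequence among that many of them by exhaustive search, and remove its $(r+1)$-st element. Let $J$ consist of $C$ and the remaining indices. Uniformity does not depend on a restriction. So Lemma 4.8 fixes the removed variables one after another, to arbitrary values. ∎

It remains to deal with outcomes whose killing pairs have no small cover.

**Theorem 4.10.** If $\Gamma$ has a 4-edge polymorphism, then $(\Gamma,\mathcal U)$-EV is FPT.

*Proof.* For each $z\in\psi$, greedily compute a maximal family of variable-disjoint killing pairs for $z$, and let $n_z$ be its size. Define
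$$M_0=0,\qquad M_{i+1}=G(q,2qM_i)+M_i+2q.$$
One of the $q+1$ intervals $(M_i,M_{i+1}]$, for $0\le i\le q$, contains no $n_z$. Fix such an $i$.

Let $\psi_0=\{z\in\psi:n_z\le M_i\}$, and let $C$ consist of the indices in the families of these outcomes. Then $|C|\le2qM_i$, and by maximality $C$ meets every killing pair for every $z\in\psi_0$. Compute $J$ by Corollary 4.9.

Each $z\in\psi\setminus\psi_0$ has more than $|J|+2q$ disjoint killing pairs. We can therefore choose one killing pair for each such $z$, so that the chosen pairs avoid $J$ and each other. Let $\rho$ satisfy all chosen literals and set the other universal variables outside $J$ to their defaults.

We claim that $\Phi$ is true if and only if the existential player wins the real game with target $\psi$ under $\rho$. The forward direction is clear. Conversely, suppose that he wins under $\rho$. No play consistent with $\rho$ has an outcome in $\psi\setminus\psi_0$, so he wins with target $\psi_0$. By Lemma 4.6(a) he wins the announcement game with target $\psi_0$ under $\rho$. By Corollary 4.9 he wins it without restrictions. By Lemma 4.6(b) he wins the unrestricted real game, so $\Phi$ is true.

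The game under $\rho$ has only $|J|$ universal variables, and $|J|$ is bounded by a computable function of $k$. Enumerate all maps from $\prod_{j\in J}U_j$ to $\psi$. One query with at most $r^{|J|}$ plays tests whether some strategy produces the outcomes prescribed by a given map. ∎

## 5 Intractability: Backdoors to Near-Unanimity

Let $D=\{0,1,2,3\}$. In this section a *literal* is one of the following six conditions on a variable.

| Literal | $x=0$ | $x=3$ | $x\le1$ | $x\ge2$ | $x\le2$ | $x\ge1$ |
|---|---|---|---|---|---|---|
| Weight | 1 | 1 | 2 | 2 | 3 | 3 |

A *pattern* is a conjunction of literals on distinct variables with total weight at most 4. Let $\Gamma_5$ be the finite language of all relations that forbid one pattern.

**Lemma 5.1.** $\Gamma_5$ has a 5-ary NU polymorphism.

*Proof.* For $i\in\{1,2,3\}$, let $\mu(a_1,\dots,a_5)\ge i$ if and only if at least $i+1$ arguments are at least $i$. These conditions are nested, so they define an operation, and it is NU.

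If the output of $\mu$ satisfies a literal of weight $w$, then at most $w$ of the five arguments violate that literal. So if the image of five tuples satisfies a pattern, at most four of the tuples violate the pattern, and one satisfies it. ∎

In particular, the QCSP of $\Gamma_5$ is solvable in polynomial time [6].

**Theorem 5.2.** $\Gamma_5$-EV is PSPACE-complete, even when $\phi_2$ is the single constraint
$$z_1\in\{0,3\}\ \lor\ z_2\in\{0,3\}.$$

*Proof.* Membership in PSPACE is clear. We reduce from the PSPACE-complete problem of evaluating a Boolean sentence
$$\Psi=Q_1v_1\cdots Q_nv_n.\,(T_{n+1}\lor\dots\lor T_N),$$
where each $T_j$ is a conjunction of Boolean literals.

*Construction.* The constraint $\phi_2$ says that one of four *options* holds:
$$A_0\colon z_1=0,\qquad A_1\colon z_1=3,\qquad E_0\colon z_2=0,\qquad E_1\colon z_2=3.$$
Put $X_j=A_{j\bmod2}$. The prefix consists of *stages* $j=1,\dots,N$, followed by $\forall w_{N+1}\,\exists z_1\,\exists z_2$. Stage $j$ is
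$$\exists y_j\ \forall v_j\ \exists s_j^{A_0}\,\exists s_j^{A_1}\,\exists s_j^{E_0}\,\exists s_j^{E_1}\ \forall w_j .$$
A Boolean value $b$ is represented by $v_j=3b$. We say that $y_j$ *encodes* $0$ if $y_j\le1$, and *encodes* $1$ if $y_j\ge2$.

For $b\in\{0,1\}$ define a set $\Lambda_j^b$ of literals as follows.

- If $j\le n$ and $Q_j=\forall$, it is $\{v_j=0,\ v_j=3\}$.
- If $j\le n$ and $Q_j=\exists$, it is $\{v_j=3b\}$.
- If $j>n$, it consists of the literals $v_i=3a$ such that giving $v_i$ the Boolean value $a$ falsifies $T_j$.

The formula $\phi_1$ forbids the following patterns. Literals on variables with index less than 1 are omitted.

- **(F1)** $Y\land(s_j^X\le2)$, for all $j\le N$ and all distinct options $X,Y$.
- **(F2)** $X\land(s_N^X=3)$, for every option $X$.
- **(F3)** $X_j\land(s_{j-2}^{X_j}=3)\land(w_{j-1}=0)\land(w_j=3)$, for $1\le j\le N+1$.
- **(F4)** $E_b\land(s_{j-1}^{E_b}=3)\land\lambda\land(w_j=3)$, for $j\le N$, $b\in\{0,1\}$ and $\lambda\in\Lambda_j^b$.
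- **(F5)** $E_b\land(y_j\text{ encodes }1-b)\land(w_j=3)$, for $b\in\{0,1\}$ and $j\le n$ with $Q_j=\exists$.

Each pattern has weight at most 4.

The existential player *passes* at stage $j$ if he sets all four variables $s_j^X$ to 3. He *commits to $X$* if he sets $s_j^X\le2$. By (F1), no option other than $X$ may hold after he commits to $X$.

*If $\Psi$ is false, the universal player wins.* As long as his opponent passes, he plays $w_j=0$. For $j\le n$ with $Q_j=\exists$, he sets $v_j=3b$, where $b$ is encoded by $y_j$. For $j\le n$ with $Q_j=\forall$, he follows a winning strategy for $\Psi$.

If the existential player never commits, (F2) excludes every option. Otherwise, let his first commitment be to $X$ at stage $j$. It suffices to exclude $X$.

- If $X=X_j$, the universal player sets $w_j=3$, and (F3) for index $j$ applies.
- If $X=X_{j+1}$, he sets $w_j=0$ and $w_{j+1}=3$, and (F3) for index $j+1$ applies.
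- If $X=E_b$, he sets $w_j=3$. If $j\le n$, $Q_j=\exists$ and $y_j$ encodes $1-b$, then (F5) applies. In all other cases some literal of $\Lambda_j^b$ holds, and (F4) applies. For $j>n$ this is because the assignment to $v_1,\dots,v_n$ falsifies every term.

*If $\Psi$ is true, the existential player wins.* For $j\le n$ with $Q_j=\exists$, he lets $y_j$ encode the move of a winning strategy for $\Psi$. He passes until the first stage $j$ at which, after $v_j$ is played, one of the following applies.

1. We have $j>1$ and $w_{j-1}\ne0$. He then commits to $X_j$.
2. Case 1 does not apply, and for some $b$ no literal of $\Lambda_j^b$ holds. If $j\le n$ and $Q_j=\exists$, we require that $b$ is the value encoded by $y_j$. He then commits to $E_b$.

Such a stage exists. If he passes the first $n$ stages, then $v_1,\dots,v_n$ represent a play of his winning strategy for $\Psi$. Some term $T_j$ is then true, and he commits at stage $j$ at the latest.

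Let $X$ be the option he commits to at stage $j$. For all $i\ge j$ he sets $s_i^X=0$, and he sets the other $s$-variables to 3. If $X=E_b$, he lets all later $y_i$ encode $b$. Finally he makes $X$ true and sets the other backdoor variable to 1, so that no other option holds. This satisfies $\phi_2$ and avoids (F1) and (F2).

In case 1, only the patterns (F3) with index $i\equiv j\pmod 2$ remain. They are avoided because $w_i=0$ for $i\le j-2$, because $w_{j-1}\ne0$ for $i=j$, and because $s_{i-2}^X=0$ for $i\ge j+2$.

In case 2, only the patterns (F4) and (F5) for $E_b$ remain. Those with index $i<j$ are avoided because $w_i=0$. Those with index $j$ are avoided by the choice of $b$. Those with index $i>j$ are avoided because $s_{i-1}^X=0$ and $y_i$ encodes $b$. ∎

If all quantifiers of $\Psi$ are universal, then (F5) is absent and the values 1 and 2 can be merged. So the problem is coNP-hard for $k=2$ already for a three-element language with a 5-ary NU polymorphism.

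## 6 Towards a Full CC-Classification

We first classify the identities that guarantee tractability. Call an identity *simple* if it has the form $f(x_{i_1},\dots,x_{i_n})=x_{i_0}$. Mal'tsev, minority, NU, edge and parallelogram operations are all defined by simple identities.

**Theorem 6.1.** For every finite set $\Sigma$ of simple identities, one of the following holds.

1. Every finite language $\Gamma$ with polymorphisms satisfying $\Sigma$ has a 4-edge polymorphism, and so $\Gamma$-EV is FPT.
2. The language $\Gamma_5$, whose problem is PSPACE-complete for $k=2$, has polymorphisms satisfying $\Sigma$.

*Proof.* Call an argument position of an identity *faithful* if it holds the variable on the right-hand side.

Suppose that some four identities for one symbol $f$, not necessarily distinct, have no common faithful position. In each of them, rename the right-hand variable to $x$ and all other variables to $y$. This shows that $f$ is a 4-cube operation. The first alternative follows from Proposition 2.1(a) and Theorem 4.10.

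Otherwise, fix a symbol $f$. Substituting elements of $\{0,1,2,3\}$ into its identities prescribes values of $f$ on a set $H$ of argument tuples. Any four prescriptions agree with a single projection. In particular they do not conflict, so they define a function on $H$.

Let $R$ be the set of restrictions to $H$ of the polymorphisms of $\Gamma_5$ with the arity of $f$. This relation is preserved by the NU operation of Lemma 5.1, and it contains the restrictions of the projections. By Proposition 2.1(c) it contains the prescribed function. Each identity involves only one symbol, so the symbols can be treated separately, and the second alternative follows. ∎

For languages with a linear order, such as integer domains with $\le$, relativized quantifiers give a classification of the individual languages.

**Theorem 6.2.** Let $\Gamma$ be a finite language that contains a linear order $\le$ on $D$.

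1. If $\Gamma$ has a 4-ary NU polymorphism, then $(\Gamma,\mathcal U)$-EV is FPT for every $\mathcal U$.
2. Otherwise there is a set $\mathcal U$ of at most two binary relations such that $(\Gamma,\mathcal U)$-EV is coNP-hard for $k=|D|+12$.

*Proof.* The first statement follows from Theorem 4.10. For the second, "definable" means pp-definable from $\Gamma^+$.

*A clause of width four.* By Proposition 2.1(c), there are a definable relation $R$ and a tuple $a\notin R$ whose restrictions to at most three coordinates all extend to tuples of $R$. Project onto a minimal set of coordinates on which $a$ does not extend. This set has at least four elements. Fix all but four of them to their values in $a$.

We may thus assume that $R$ has arity four, and that for each $i$ replacing $a_i$ by some $b_i\ne a_i$ gives a tuple of $R$. Let $\preceq_i$ be $\le$ if $a_i<b_i$, and $\ge$ otherwise. Let $\preceq$ be the product of these orders. The relation
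$$R'=\{x:\ a\preceq y\preceq x\text{ for some }y\in R\}$$
is definable and omits $a$.

Choose a maximal $a'\succeq a$ outside $R'$. Then $a'_i\prec_i b_i$ for each $i$, so $a'_i$ has an immediate successor under $\preceq_i$. Let $D_i$ consist of $a'_i$ and this successor. It is an interval, and hence definable. Call $a'_i$ the *active* element of $D_i$.

By maximality, $R'$ restricted to $D_1\times\dots\times D_4$ is the clause "not all four are active". Fixing coordinates to their active elements defines all its subclauses. The order defines "if $x$ is active then $y$ is active" on each $D_i$.

*The reduction.* We implement the reduction of Theorem 5.2 for sentences $\Psi$ with only universal quantifiers, whose evaluation is coNP-hard. The variables $y_j$ and the patterns (F5) are not needed.

Each $v_j$ becomes a pair in $D_2\times D_3$, and each $w_j$ a pair in $D_3\times D_4$. In both cases the range consists of the pairs whose entries are not both active. These two relations form $\mathcal U$. An active first entry represents the value 0, an active second entry represents 3, and the remaining pair represents 1.

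Each option gets three backdoor variables, one in each of $D_1,D_2,D_3$. The formula $\phi_2$ says that the three variables of one option are active and the other nine are inactive. Each $s_j^X$ gets two copies, one in $D_2$ and one in $D_3$. Passing means making all copies at that stage active. Committing to $X$ means making some copy of $s_j^X$ inactive.

For (F1), require that an active variable of $Y$ in $D_i$ makes the copy of $s_j^X$ in $D_i$ active, for $i\in\{2,3\}$. For (F2), use the subclause on $D_1\times D_2$.

In a pattern (F3) or (F4), one universal literal lives in $D_4$ and the other in $D_i$ for some $i\in\{2,3\}$. Forbid the pattern by the clause of width four, using the option's variable in $D_1$ and the copy of the $s$-variable in $D_{5-i}$. If literals are omitted, use the corresponding subclause.

The two strategies from Theorem 5.2 work unchanged, with the existential player making both copies inactive when he commits. Finally, replace each definable relation by its pp-definition and quantify the auxiliary variables last. Constants are supplied by $|D|$ further backdoor variables, whose values are fixed by $\phi_2$. Equality is expressed by two inequalities. ∎

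## 7 Conclusion

CC-backdoors extend from the Boolean domain to every finite domain, without any restriction on the quantifier prefix. Among conditions given by simple identities, a 4-edge polymorphism is exactly what guarantees fixed-parameter tractability, unless P = PSPACE. Few subpowers, and even near-unanimity, are not enough. Two questions remain open.

**Individual languages.** We have not classified all individual languages. A 4-edge polymorphism is not necessary for a particular language: positive clauses of width four have none, yet they give an FPT problem [10]. With ordinary quantifiers, a full classification must also contend with the irregular behaviour of the QCSP itself [16]. The relativized problem looks more approachable, and the task there is to remove the linear order from Theorem 6.2.

**Dependence on the parameter.** The bound obtained in Theorem 4.10 is non-elementary in $k$, whereas the algorithms of Section 3 are single-exponential. We do not know whether 4-edge languages admit an elementary bound.
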